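# A short proof of the Dąbrowski–Tolsa inequality for the Riesz transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dąbrowski and Tolsa proved that the Jones–Wolff energy of a measure with $n$-dimensional growth in $\mathbb R^{n+1}$ is controlled by the $L^2$ norm of its Riesz transform. This solves the Painlevé problem for Lipschitz harmonic functions. We give a short proof. Its main ingredient is a lower bound for the Riesz transform in a single ball, valid in the presence of a bounded harmonic background field. With it, all density oscillations are controlled by one absorption argument.

## 1. Introduction

Let $K(x)=x/|x|^{n+1}$ on $\mathbb R^{n+1}$, $n\ge1$. For a finite measure $\mu$ write $\mathcal R\mu=K*\mu$,
$$\mathcal R_\varepsilon\mu(x)=\int_{|x-y|>\varepsilon}K(x-y)\,d\mu(y),\qquad \mathcal R_*\mu=\sup_{\varepsilon>0}|\mathcal R_\varepsilon\mu|,\qquad \operatorname{pv}\mathcal R\mu=\lim_{\varepsilon\to0}\mathcal R_\varepsilon\mu .$$
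With the infimum taken over affine hyperplanes $H$, put
$$\theta(x,r)=\frac{\mu(B(x,r))}{r^n},\qquad \beta_\mu(x,r)^2=\inf_H\frac1{r^{n+2}}\int_{B(x,r)}\operatorname{dist}(y,H)^2\,d\mu(y),$$
$$W(\mu)=\int\!\!\int_0^\infty\beta_\mu(x,r)^2\,\theta(x,r)\,\frac{dr}r\,d\mu(x).$$

**Theorem 1.** *Let $\mu$ be a finite Radon measure with $\theta(x,r)\le\theta_0$ for all $x\in\operatorname{supp}\mu$ and $r>0$. Then, with $C=C(n)$:*

*(a) $W(\mu)\le C\big(\liminf_{\varepsilon\to0}\|\mathcal R_\varepsilon\mu\|_{L^2(\mu)}^2+\theta_0^2\|\mu\|\big)$.*

*(b) If $\mathcal R_*\mu\in L^1(\mu)$, then $W(\mu)\le C\big(\|\operatorname{pv}\mathcal R\mu\|_{L^2(\mu)}^2+\theta_0^2\|\mu\|\big)$.*

For infinite $\mu$ there is nothing to prove. In (b) the principal value is known to exist $\mu$-a.e.

Part (b) is the main theorem of [To21], in the final form given in [DT24, Theorem 1.1]. The statement in [To21] assumes only that $\mathcal R_*\mu<\infty$ a.e. **With that weaker hypothesis the inequality is false**, as we show in Section 7. Part (a) needs no a priori hypothesis. It covers the measures with bounded Riesz operator, which are the ones used in the applications to Lipschitz harmonic capacity.

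**Previous results.** The case $n=1$ is due to Azzam and Tolsa [AT]. The converse inequality is due to them and to Girela-Sarrión [G]. The Ahlfors regular case is due to Nazarov, Tolsa and Volberg [NToV]. For general measures and $n\ge2$, the only proof I know is that of [DT21] and [To21], merged and shortened in [DT24]; see also the survey [To26]. It proves a packing estimate for the cubes where the density jumps, and applies [NToV] between the jumps. The packing estimate takes most of the work. It uses a modified lattice, enlarged cubes, tractable trees, overlap counts, and a separate bootstrap for cubes "dominated from below".

**What is new.** None of that machinery is needed here.

1. Lemma 2 is a lower bound in one ball, with no assumption of flatness or of a preceding rise in density.
2. Section 4 deduces the full packing estimate from it. Cubes dominated from below are discarded by Chebyshev's inequality.
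3. Section 5 obtains the Ahlfors regular approximation quickly from Newton's theorem.

The corona strategy is that of Dąbrowski and Tolsa. The variational step in Lemma 2 goes back to Eiderman, Nazarov and Volberg [ENV] and was developed in [JNRT]. The use of an exponent below $2$ follows [RT] and [DT21].

**Quoted results.** We use no lemma from [DT21], [To21] or [DT24]. Besides textbook analysis, the proof of Theorem 1 uses the David–Mattila lattice, recalled in Section 3, and the following two theorems. Boundedness of $\mathcal R$ on $L^2(\omega)$ means uniform boundedness of the maps $g\mapsto\mathcal R_\varepsilon(g\omega)$.

**Theorem A** (the $T1$ theorem; [NTV], [To14, Chapter 9]). *Let $\omega$ be compactly supported, with $\omega(B(x,r))\le r^n$ and $|\mathcal R_r\omega(x)|\le1$ for all $x$ and $r$. Then $\mathcal R$ is bounded on $L^2(\omega)$ with norm at most $C(n)$.*

**Theorem B** ([NToV] with [DS]). *Let $\sigma$ be compactly supported and Ahlfors regular: $\sigma(B(x,r))\approx r^n$ for $x\in\operatorname{supp}\sigma$ and $0<r\le\operatorname{diam}\operatorname{supp}\sigma$. If $\mathcal R$ is bounded on $L^2(\sigma)$, then*
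$$\int\!\!\int_0^\infty\beta_\sigma(x,r)^2\,\frac{dr}r\,d\sigma(x)\le C\|\sigma\|,$$
*where $C$ depends only on $n$, the regularity constants and the operator norm.*

Theorem B enters at the same stage as in the original proof. It plays no role in the packing estimate.

**Notation.** $U(F)$ is the uniform probability measure on a ball or sphere $F$, and
$$I(\nu)=\iint|x-y|^{\frac12-n}\,d\nu(x)\,d\nu(y).$$
Recall that $K$ is harmonic off the origin and that $\operatorname{div}\mathcal R\nu=c_n\nu$ with $c_n>0$.

## 2. A lower bound in one ball

**Lemma 2.** *Let $B=B(0,1)$ and $A\ge2$. Let $\eta$ be a positive measure with bounded density, supported in $B(0,A)$, with $\eta(B)=1$ and $I(\eta)\le A$. Let $h$ be a Borel vector field which, in $2B$, is harmonic, divergence free and bounded by $A$. Then*
$$\int|\mathcal R\eta+h|^{3/2}\,d\eta\ge c(n,A)>0 .$$

*Proof.* Constants may depend on $n$ and $A$, but not on the bound for the density. The energy bound gives $\|\eta\|\lesssim1$.

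*Step 1: minimization.* Suppose that the integral is at most $\varepsilon^2$, where $0<\varepsilon<1$. Minimize
$$J(a)=\int|\mathcal R(a\eta)+h|^{3/2}\,a\,d\eta+\varepsilon\int(1-a)\,d\eta$$
over the weak-$*$ compact set $\{0\le a\le1\}\subset L^\infty(\eta)$. Since $\eta$ has bounded density, weak-$*$ convergence of $a$ implies bounded pointwise convergence of $\mathcal R(a\eta)$. So $J$ is continuous and has a minimizer $a$. Put $\nu=a\eta$ and $g=\mathcal R\nu+h$. From $J(a)\le J(1)\le\varepsilon^2$ we get
$$\nu(B)\ge1-\varepsilon,\qquad\int|g|^{3/2}\,d\nu\le\varepsilon^2 .$$

Define
$$u(x)=\tfrac32\int K(y-x)\cdot g(y)\,|g(y)|^{-1/2}\,d\nu(y).$$
Both $g$ and $u$ are continuous in $2B$ and harmonic in $2B\setminus\operatorname{supp}\nu$. Also
$$\|u\|_{L^1(2B)}\lesssim\int|g|^{1/2}d\nu\lesssim\varepsilon^{2/3}.$$
For every Borel set $F$, the right derivative of $J(a(1-t\chi_F))$ at $t=0$ is nonnegative. It equals $\int_F(\varepsilon-|g|^{3/2}-u)\,d\nu$. By continuity,
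$$|g|^{3/2}\le\varepsilon-u\quad\text{on }2B\cap\operatorname{supp}\nu .$$

Fix a unit vector $v$. Since $g\cdot v\le\varepsilon+\varepsilon^{-1/2}|g|^{3/2}$, the continuous function
$$\psi=\big(g\cdot v-\varepsilon-\varepsilon^{-1/2}(\varepsilon-u)\big)_+$$
vanishes on $2B\cap\operatorname{supp}\nu$. Hence it is harmonic where it is positive, and so it is subharmonic in $2B$. Moreover
$$\|\psi-(g\cdot v)_+\|_{L^1(2B)}\lesssim\varepsilon^{1/6}.$$

*Step 2: passage to the limit.* If the lemma fails, Step 1 gives $\nu_j,h_j,g_j,\psi_j$ with $\varepsilon_j\to0$. Along a subsequence, $\nu_j\to\nu$ weakly, where $\nu(\overline B)\ge1$, and $h_j\to h$ locally uniformly in $2B$. Since $K$ is locally integrable, $g_j\to g=\mathcal R\nu+h$ in $L^1(2B)$. Thus $\psi_j\to(g\cdot v)_+$ in $L^1(2B)$ for every $v$.

Let $\varphi\in C_c^\infty(2B)$. For nonnegative subharmonic functions, the mean value and Caccioppoli inequalities give $\|\varphi\psi_j\|_{H^1}\le C_\varphi\|\psi_j\|_{L^1(2B)}$. Hence $\varphi\psi_j\to\varphi\,(g\cdot v)_+$ weakly in $H^1$. As $v$ is arbitrary, $g\in H^1_{loc}(2B)$. Therefore $c_n\nu=\operatorname{div}g$ belongs to $L^2_{loc}(2B)$.

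Next, $\int|\widehat{\nu_j}(\xi)|^2|\xi|^{-3/2}d\xi=cI(\nu_j)\lesssim1$, and $\widehat{\nu_j}\to\widehat\nu$ pointwise and boundedly. Since $3/2<2$, it follows that $\nu_j\to\nu$ strongly in $H^{-1}$. Consequently
$$\int\varphi\,(g\cdot v)_+\,d\nu=\lim_j\int\varphi\psi_j\,d\nu_j=0 .$$
So $g=0$ $\nu$-a.e. in $2B$. But the derivatives of a Sobolev function vanish a.e. on its zero set, so the density $c_n^{-1}\operatorname{div}g$ of $\nu$ vanishes a.e. on $\{g=0\}$. Thus $\nu(2B)=0$, a contradiction. ∎

## 3. Preliminaries

### Reductions

We may assume that the right side in Theorem 1 is finite. In case (a), let $f$ be a weak $L^2(\mu)$ limit of $\mathcal R_{\varepsilon_j}\mu$ along a sequence realizing the lower limit. In case (b), let $f=\operatorname{pv}\mathcal R\mu$. In both cases, for some $\varepsilon_j\to0$,
$$\int g\,\mathcal R_{\varepsilon_j}\mu\,d\mu\to\int gf\,d\mu\quad\text{for all bounded Borel }g.\tag{1}$$
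By homogeneity take $\theta_0=1$. We prove that (1) implies
$$W(\mu)\lesssim\mathcal E:=\|f\|_{L^2(\mu)}^2+\|\mu\| .$$

We may assume that $E=\operatorname{supp}\mu$ is compact. Indeed, let $\varphi_L$ be $1/L$-Lipschitz with $\chi_{B(0,L)}\le\varphi_L\le\chi_{B(0,2L)}$. For $x\in E$ and large $L$,
$$\int|K(x-y)|\,|\varphi_L(x)-\varphi_L(y)|\,d\mu(y)\le\frac{C+\|\mu\|}L\le1 .$$
So $\varphi_L\mu$ satisfies (1) with some $f_L$ such that $|f_L|\le|f|+1$. By Fatou's lemma, $W(\mu)\le\liminf W(\varphi_L\mu)$. After a dilation we may also assume $\operatorname{diam}E<1$, so that $\|\mu\|\le1$.

### Cells

David and Mattila [DM, Theorem 3.2, Lemmas 5.28 and 5.31] construct nested Borel partitions $\mathcal D_k$, $k\ge0$, of $E$ with the following properties. Here $C_0$ and $A_0$ are large constants depending on $n$.

- Each $Q\in\mathcal D_k$ has a ball $B(Q)$ centred on $E$, of radius between $A_0^{-k}$ and $C_0A_0^{-k}$, with $E\cap B(Q)\subset Q\subset28B(Q)$.
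- For $0<t\le1$, $\ \mu\{x\in Q:\operatorname{dist}(x,E\setminus Q)\le tA_0^{-k}\}\lesssim t^{1/2}\mu(100B(Q))$.
- Call $Q$ doubling if $\mu(100B(Q))\le C_0\mu(B(Q))$. Every cube is covered, up to a null set, by doubling subcubes.
- If $S\in\mathcal D_j$ descends from $Q\in\mathcal D_k$ and no cube strictly between them is doubling, then $\mu(100B(S))\lesssim A_0^{-10(n+1)(j-k)}\mu(100B(Q))$.

We keep only the doubling cubes and call them *cells*. Cells of different generations are regarded as distinct, and inclusion between cells means descent. The *children* of a cell are the maximal cells strictly below it. They partition it up to a null set; we ignore such sets. The set $E$ is the only cell of *depth* $0$, its children have depth $1$, and so on.

For a cell $Q\in\mathcal D_k$ put $\ell(Q)=cA_0^{-k}$. Here $c=c(n)$ is so small that half of the mass of $Q$ lies at distance at least $\ell(Q)$ from $E\setminus Q$. Cover that part of $Q$ by boundedly many balls of radius $\ell(Q)/10$ centred in it, and let $B_Q=B(x_Q,\ell(Q)/10)$ be the heaviest. Put $\Theta(Q)=\mu(Q)/\ell(Q)^n$. For some $\Lambda=\Lambda(n)\ge1$ we have:

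**(C1)** $E\cap B(x_Q,\ell(Q))\subset Q\subset B(x_Q,\Lambda\ell(Q))$, and $\mu(B_Q)\gtrsim\mu(Q)$.

**(C2)** $\mu\{x\in Q:\operatorname{dist}(x,E\setminus Q)\le t\ell(Q)\}\lesssim t^{1/2}\mu(Q)$ for $0<t\le1$.

**(C3)** If $Q'$ is a child of $Q$, then $\ell(Q')\le\ell(Q)/2$. For $x\in Q'$ and $\ell(Q')\le r\le\ell(Q)$,
$$\theta(x,r)+\Theta(Q')\lesssim(r/\ell(Q))^{n+3}\,\Theta(Q).$$

With the maximum taken over cells, define
$$P(Q)=\max_{S\supseteq Q}\big(\ell(Q)/\ell(S)\big)^{1/2}\Theta(S).$$
Then $\Theta(Q)\le P(Q)\lesssim1$. From (C3), and from $\theta(x,r)\le\Theta(E)$ for $r\ge\ell(E)$, we get
$$\theta(x,r)\lesssim(r/\ell(Q))^{1/2}P(Q)\qquad(x\in Q,\ r\ge\ell(Q)).\tag{2}$$
For a child $Q'$ of $Q$, (C3) also gives
$$P(Q')=\max\Big\{\Theta(Q'),\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^{1/2}P(Q)\Big\}\lesssim\Big(\frac{\ell(Q')}{\ell(Q)}\Big)^{1/2}P(Q).\tag{3}$$

Let $B_Q^*=B(x_Q,2\Lambda\ell(Q))$ and $b(Q)=\beta_\mu(B_Q^*)^2\,\Theta(Q)\mu(Q)$. Since $\beta_\mu^2\le\theta$, we have $b(Q)\lesssim P(Q)^2\mu(Q)$. For $x,r$ as in (C3), $\beta_\mu(x,r)^2\lesssim(\ell(Q)/r)^{n+2}\beta_\mu(B_Q^*)^2$. The scales $r\ge\ell(E)$ contribute $\lesssim\|\mu\|^3$ to $W(\mu)$. Hence (C3) gives
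$$W(\mu)\lesssim\|\mu\|+\sum_Qb(Q).\tag{4}$$

### The Riesz martingale

Put $k_\ell(v)=|v|^{-n}\min(1,\ell/|v|)$. We will use the following elementary fact:
$$|u|\gtrsim\ell,\quad|u-v|\lesssim\ell\quad\Longrightarrow\quad|v|\lesssim|u|,\quad|K(u)-K(v)|\lesssim k_\ell(v).\tag{5}$$
For $x\in Q$ define
$$e_Q(x)=\int_{\operatorname{dist}(x,E\setminus Q)}^\infty\theta(x,r)\min\Big(1,\frac{\ell(Q)}r\Big)\frac{dr}r .$$
By (C2) and $\theta\le1$, this function is integrable on $Q$. Let $\mathcal M$ be the centred maximal operator of $\mu$, which is bounded on $L^q(\mu)$ for $q>1$. Since $k_\ell(v)\lesssim\int_{|v|}^\infty r^{-n}\min(1,\ell/r)\,dr/r$, Fubini's theorem gives
$$\int_{E\setminus Q}k_{\ell(Q)}(x-y)\,|g(y)|\,d\mu(y)\lesssim e_Q(x)\,\mathcal Mg(x).\tag{6}$$

Write $\langle\cdot\rangle_Q$ for the $\mu$-average on $Q$. By (1), antisymmetry and dominated convergence,
$$M_Q:=\langle f\rangle_Q=\big\langle\mathcal R(\mu|_{E\setminus Q})\big\rangle_Q .$$
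So (5) and (6) give
$$|\mathcal R(\mu|_{E\setminus Q})(z)-M_Q|\lesssim\langle e_Q\rangle_Q\quad\text{if }\ |z-x_Q|\lesssim\ell(Q)\lesssim\operatorname{dist}(z,E\setminus Q).\tag{7}$$

Let $\Delta(S)=\sum|M_{S'}-M_S|^2\mu(S')$, summed over the children $S'$ of $S$. By orthogonality, $\sum_S\Delta(S)\le\|f\|^2_{L^2(\mu)}$. For the same reason, any family $\mathcal S$ of disjoint cells in a cell $R$ satisfies
$$\sum_{Q\in\mathcal S}|M_Q-M_R|^2\mu(Q)\le\sum_{S:\ Q\subsetneq S\subseteq R\text{ for some }Q\in\mathcal S}\Delta(S).\tag{8}$$

## 4. Packing the density jumps

Fix a large integer $N$ and consider only cells of depth at most $N$. Let $0<\delta\le1/2$ be chosen below. Implicit constants are independent of $N$ and, until it is chosen, of $\delta$.

We define *tops* recursively. The cell $E$ is a top. If $R$ is a top of depth less than $N$, its *successors* are the maximal cells $Q\subsetneq R$ of one of these kinds:

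- *final*: $Q$ has depth $N$;
- *high*: $Q$ is not final and $P(Q)>2P(R)$;
- *low*: $Q$ is not final and $P(Q)<\delta P(R)$.

The successors partition $R$ and are declared to be tops.

For a top $R$ put $\lambda(R)=1$ if $R$ is final, and $\lambda(R)=P(R)$ otherwise. For any cell $Q$ put $\lambda(Q)=\lambda(R)$, where $R$ is the smallest top containing $Q$. Thus $P(Q)\lesssim\lambda(Q)$. A high top $R$ has larger $P$ than its parent, so $\lambda(R)=\Theta(R)$ by (3).

We want to bound the finite quantity
$$\Sigma=\sum_{R\text{ top}}w(R),\qquad w(R)=\lambda(R)^2\mu(R).$$
All errors will be measured by
$$D(Q)=\lambda(Q)+G(Q),\qquad G(Q)^2=\frac1{\mu(Q)}\sum_{\text{tops }S\subsetneq Q}\Big(\frac{\ell(S)}{\ell(Q)}\Big)^{1/12}w(S).$$
Summing a geometric series gives
$$\sum_{\text{cells }Q}G(Q)^2\mu(Q)\lesssim\Sigma,\qquad\sum_{R\text{ top}}D(R)^2\mu(R)\lesssim\Sigma.\tag{9}$$

**Lemma 3.** *Every cell $Q$ satisfies $\langle e_Q^{3/2}\rangle_Q\lesssim D(Q)^{3/2}$ and $I(\mu|_Q)\lesssim\ell(Q)^{1/2}D(Q)\mu(Q)$.*

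*Proof.* Let $0<t\le1$ and $x\in Q$. Let $Q'$ be the smallest cell of depth at most $N$ with $x\in Q'$ and $\ell(Q')\ge t\ell(Q)$. Then $\theta(x,t\ell(Q))\lesssim\lambda(Q')$, by (C3) or, if $Q'$ is final, by $\theta\le1$. Now $\lambda(Q')$ equals either $\lambda(Q)$, or $\lambda(S)$ for a top $S\subsetneq Q$ with $x\in S$ and $\ell(S)\ge t\ell(Q)$. Hence
$$\big\langle\theta(\cdot,t\ell(Q))^2\big\rangle_Q^{1/2}\lesssim t^{-1/24}D(Q).\tag{10}$$
By (C2) and Hölder's inequality with $\frac23=\frac12+\frac16$,
$$\big\langle\theta(\cdot,t\ell(Q))^{3/2}\,\chi_{\{\operatorname{dist}(\cdot,E\setminus Q)\le t\ell(Q)\}}\big\rangle_Q^{2/3}\lesssim t^{1/24}D(Q).$$
Integrate against $dt/t$ using Minkowski's inequality, and use (2) for the scales above $\ell(Q)$. This proves the first claim. The second follows from (10), (2) and
$$\int_Q|x-y|^{\frac12-n}d\mu(y)\lesssim\int_0^{4\Lambda\ell(Q)}r^{1/2}\theta(x,r)\,\frac{dr}r.\qquad∎$$

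**Proposition 4.** *Let $R$ be a cell with $D(R)\le A\,\Theta(R)$. Let $\mathcal S$ be a partition of $R$ into cells of depth at most $N$. Then*
$$\Theta(R)^{3/2}\mu(R)\le C(n,A)\sum_{Q\in\mathcal S}\big(|M_Q-M_R|^{3/2}+D(Q)^{3/2}\big)\mu(Q).\tag{11}$$

*Proof.* Put
$$\eta=\sum_{Q\in\mathcal S}\mu(Q)\,U(B_Q),\qquad h=\mathcal R(\mu|_{E\setminus R})-M_R .$$
The balls $B_Q$ are disjoint by (C1), and $\mu(Q)/\ell(Q)^{n+1}\le C^N$ by (C3). So $\eta$ has bounded density. We estimate $\int|\mathcal R\eta+h|^{3/2}d\eta$ from above and below.

For $x\in Q\in\mathcal S$ write $Q_x=Q$, $\ell_x=\ell(Q)$, $B_x=B_Q$ and $e(x)=e_Q(x)$. For $y\in E\setminus R$ put $\ell_y=0$ and $B_y=\{y\}$. Let $x\in R$, $y\in E\setminus Q_x$, $z\in B_x$ and $z'\in B_y$. By (C1), $|z-z'|\gtrsim\ell_x+\ell_y$. So (5) gives
$$|x-y|\lesssim|z-z'|,\qquad|K(z-z')-K(x-y)|\lesssim k_{\ell_x}(x-y)+k_{\ell_y}(x-y).\tag{12}$$

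*Upper bound.* For $x\in R$ let
$$X(x)=\int_{E\setminus Q_x}k_{\ell_x}(x-y)\,d\mu(y),\qquad Y(x)=\int_{R\setminus Q_x}k_{\ell_y}(x-y)\,d\mu(y).$$
The field of $\mu(Q)U(B_Q)$ is $O(\Theta(Q))$. For the rest of the field, average (12) in $z'\in B_y$, integrate in $y$, and average in $x\in Q$. For $z\in B_Q$ this gives
$$|\mathcal R\eta(z)+h(z)|\lesssim|M_Q-M_R|+\Theta(Q)+\langle X+Y\rangle_Q .$$
By (6), $X\lesssim e$. By Fubini and (6), every $g\ge0$ satisfies
$$\int_RYg\,d\mu\lesssim\int_Re\,\mathcal Mg\,d\mu\lesssim\|e\|_{L^{3/2}(\mu|_R)}\|g\|_{L^3(\mu)}.$$
Thus $\int_R(X+Y)^{3/2}d\mu\lesssim\int_Re^{3/2}d\mu$. By Jensen's inequality and Lemma 3, $\int|\mathcal R\eta+h|^{3/2}d\eta$ is at most a constant times the sum in (11).

*Lower bound.* The first inequality in (12) gives $I(\eta)\lesssim I(\mu|_R)$; for the diagonal terms use $\mu(Q)^2\ell(Q)^{\frac12-n}\lesssim I(\mu|_Q)$. So Lemma 3 yields
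$$I(\eta)\lesssim A\,\ell(R)^{\frac12-n}\mu(R)^2 .$$

By (C2) and the same inequality with $y\in E\setminus R$, half of the mass of $\eta$ lies at distance $\gtrsim\ell(R)$ from $E\setminus R$. Also $\operatorname{supp}\eta\subset B_R^*$. Hence there is a ball $B$ of radius $\approx\ell(R)$ with
$$\eta(B)\approx\mu(R),\qquad\operatorname{dist}(2B,E\setminus R)\gtrsim\ell(R).$$
In $2B$ the field $h$ is harmonic and divergence free. By (7) and Lemma 3, $|h|\lesssim A\,\Theta(R)$ there.

Rescale so that $B$ is the unit ball and has mass $1$. This divides the fields by a number comparable to $\Theta(R)$. Lemma 2 then gives $\int|\mathcal R\eta+h|^{3/2}d\eta\ge c(n,A)\,\Theta(R)^{3/2}\mu(R)$. ∎

**Proposition 5.** *For a suitable $\delta=\delta(n)$ we have $\Sigma\lesssim\mathcal E$.*

*Proof.* Call a top $R$ *good* if it is high and $D(R)\le A\lambda(R)$. By (9) we can fix $A=A(n)$ so that the high tops which are not good have total weight at most $\Sigma/4$. The low tops have total weight at most $\delta^2\Sigma\le\Sigma/4$. The final tops and $E$ have total weight $\lesssim\|\mu\|$. Hence
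$$\Sigma\lesssim\|\mu\|+\sum_{R\text{ good}}w(R).\tag{13}$$

We claim that for every integer $J\ge1$,
$$\sum_{Q\text{ low or final}}D(Q)^2\mu(Q)\lesssim\|\mu\|+\big(C^J\delta^2+2^{-J/12}\big)\Sigma.\tag{14}$$
Final cells have $D(Q)=1$. For low $Q$, split the tops $S$ in the definition of $G(Q)^2\mu(Q)$ into three classes.

- The final ones contribute $\lesssim\|\mu\|$ after summation in $Q$.
- Those whose depth exceeds that of $Q$ by more than $J$ contribute $\lesssim2^{-J/12}\Sigma$ after summation in $Q$.
- The others satisfy $\lambda(S)\le C^J\lambda(Q)$ by (3), and each point lies in at most $J$ of them. They contribute at most $C^Jw(Q)$, with a larger $C$.

Since the low tops have total weight at most $\delta^2\Sigma$, (14) follows.

Fix an integer $m\ge1$. Starting from a good top $R$, pass repeatedly to successors. Stop on reaching a low or final top, and in any case after $m$ steps. This gives a partition $\mathcal S(R)$ of $R$. A high $Q\in\mathcal S(R)$ is reached by $m$ high steps, so $\lambda(R)\le2^{-m}D(Q)$.

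Apply (11) and multiply by $\lambda(R)^{1/2}=\Theta(R)^{1/2}$. For high $Q$ use
$$\lambda(R)^{1/2}D(Q)^{3/2}\le2^{-m/2}D(Q)^2.$$
For all other terms use $\lambda^{1/2}s^{3/2}\le\kappa\lambda^2+C_\kappa s^2$ with $\kappa=\kappa(n)$ small, and absorb the resulting multiple of $\kappa\,w(R)$. We obtain
$$w(R)\lesssim\sum_{Q\in\mathcal S(R)}|M_Q-M_R|^2\mu(Q)+\sum_{\substack{Q\in\mathcal S(R)\\ \text{low or final}}}D(Q)^2\mu(Q)+2^{-m/2}\sum_{Q\in\mathcal S(R)}D(Q)^2\mu(Q).$$

Now sum over good $R$. Each top belongs to at most $m$ families $\mathcal S(R)$, and each $\Delta(S)$ is used at most $m$ times in (8). So (9), (13) and (14) give
$$\Sigma\lesssim m\,\mathcal E+m\big(2^{-m/2}+2^{-J/12}+C^J\delta^2\big)\Sigma .$$
Choose $m$ large, then $J$ large, then $\delta$ small. Since $\Sigma<\infty$, the last term can be absorbed. ∎

From now on $\delta$ is fixed.

## 5. Trees of constant density

A *tree* is a family of cells which has a largest element, its *root*, and contains every cell between a member and the root. Its minimal cells are its *leaves*. Put
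$$V_Q=\mathcal R(\mu|_{E\setminus Q})(x_Q).$$

**Proposition 6.** *Let $\mathcal T$ be a finite tree with root $R$, and let $\lambda>0$. Suppose that for every $Q\in\mathcal T$:*

*(i) $|V_Q-V_R|\lesssim\lambda$;*

*(ii) $\Theta(Q)\approx P(Q)\approx\lambda$;*

*(iii) the leaves contained in $Q$ carry at least half of $\mu(Q)$.*

*Then $\sum_{Q\in\mathcal T}b(Q)\lesssim\lambda^2\mu(R)$.*

*Proof.* We will not use $\theta\le1$, so we may divide $\mu$ by $\lambda$ and assume $\lambda=1$. By (3) and (ii), a parent and a child in $\mathcal T$ have comparable sizes. All the balls $B_Q^*$, $Q\in\mathcal T$, lie in $B_R^*$. Put $\nu=\mu|_{B_R^*}$. By (2), $\|\nu\|\lesssim\ell(R)^n\approx\mu(R)$.

Consider the positive $1$-Lipschitz function
$$d(x)=\min_{Q\in\mathcal T}\big(|x-x_Q|+\ell(Q)\big).$$
Suppose $d(x)\le3\Lambda\ell(R)$, as is the case on $B_R^*$. Take a minimizing $Q$, and let $S(x)$ be the largest cell of $\mathcal T$ which contains $Q$ and has $\ell(S(x))\le d(x)$. Then
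$$|x-x_{S(x)}|\lesssim\ell(S(x))\approx d(x).$$

*Step 1: a measure with bounded field.* Let
$$\eta=\int U\big(B(y,d(y)/2)\big)\,d\nu(y).$$
By Newton's theorem, $\mathcal R\eta(x)=\int\widetilde K(x,y)\,d\nu(y)$, where
$$\widetilde K(x,y)=\frac{x-y}{\max(|x-y|,d(y)/2)^{n+1}} .$$
Since $d$ is $1$-Lipschitz, $|\widetilde K(x,y)|\lesssim d(x)^{-n}$, and $\widetilde K(x,y)=K(x-y)$ when $|x-y|\ge d(x)$.

We claim that $|\mathcal R\eta|\lesssim1$ everywhere. This is clear if $d(x)>3\Lambda\ell(R)$. Otherwise let $S=S(x)$. For $y\in E$,
$$\big|\widetilde K(x,y)-K(x_S-y)\chi_{E\setminus S}(y)\big|\lesssim\frac{\ell(S)}{(\ell(S)+|y-x_S|)^{n+1}} .$$
By (2), the right side has $\mu$-integral $\lesssim P(S)\lesssim1$. Thus $\mathcal R\eta(x)=V_S-F(x_S)+O(1)$, where $F=\mathcal R(\mu-\nu)$. By (2) for $R$, we have $F(x_S)=F(x_R)+O(1)=V_R+O(1)$. The claim now follows from (i).

*Step 2: an Ahlfors regular measure.* Let $L$ be a leaf. Every cell of $\mathcal T$ contains $L$ or is disjoint from it. By (C1), $0.9\,\ell(L)\le d\le1.1\,\ell(L)$ on $B_L$. Hence $B(y,d(y)/2)\supset B_L$ for $y\in B_L$. Since $\nu(B_L)\gtrsim\mu(L)$, we get $\eta\ge c\sum_L\mu(L)U(B_L)$ for some $c\approx1$. Define
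$$\sigma=\sum_L\mu(L)\,U(\partial B_L),\qquad\omega=\eta-c\sum_L\mu(L)\,U(B_L)+c\,\sigma\ \ge\ c\,\sigma .$$
By Newton's theorem, the field of $U(\partial B_L)-U(B_L)$ vanishes outside $\overline{B_L}$ and is $O(\ell(L)^{-n})$ inside. So $|\mathcal R\omega|\lesssim1$ Lebesgue-a.e.

Testing $\operatorname{div}\mathcal R\omega=c_n\omega$ against a bump function gives $\omega(B(x,r))\lesssim r^n$. The mean of $\mathcal R\omega$ over $B(x,r)$ differs from $\mathcal R_r\omega(x)$ by at most $r^{-n}\omega(\overline B(x,r))$, so $|\mathcal R_r\omega|\lesssim1$. By Theorem A, $\mathcal R$ is bounded on $L^2(\omega)$. It is therefore bounded on $L^2(\sigma)$, with norm $\lesssim1$.

For $Q\in\mathcal T$ let $\Gamma_Q=\bigcup_{L\subseteq Q}\partial B_L\subset B_Q^*$. By (ii) and (iii), $\sigma(\Gamma_Q)\approx\ell(Q)^n$. It follows that $\sigma(B(z,r))\gtrsim r^n$ for $z\in\partial B_L$ and $r\lesssim\ell(R)$. Indeed, use $\partial B_L$ itself if $r\lesssim\ell(L)$, and otherwise use $\Gamma_Q\subset B(z,r)$ for an ancestor $Q$ with $\ell(Q)\approx r$. The upper bound is inherited from $\omega$. So $\sigma$ is Ahlfors regular, and Theorem B gives
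$$\int\!\!\int_0^\infty\beta_\sigma(z,r)^2\,\frac{dr}r\,d\sigma(z)\lesssim\mu(R).\tag{15}$$

*Step 3: return to $\mu$.* Let $Q\in\mathcal T$ and $y\in B_Q^*$, so that $d(y)\lesssim\ell(Q)$. For suitable constants $C_1$ and $C_2\ge2\Lambda$, the ball $B^y=B(y,C_1d(y))$ contains $\Gamma_{S(y)}$ and lies in $\widehat B_Q=B(x_Q,C_2\ell(Q))$. By (2) for $S(y)$,
$$\mu(5B^y)\lesssim d(y)^n\lesssim\sigma(B^y).$$
So for every hyperplane $H$ and $t>0$, the $5r$-covering lemma gives
$$\mu\{y\in B_Q^*:\operatorname{dist}(y,H)>t+C_1d(y)\}\lesssim\sigma\{z\in\widehat B_Q:\operatorname{dist}(z,H)>t\}.$$
Integrate against $t\,dt$ and minimize over $H$. This yields
$$b(Q)\lesssim\beta_\sigma(\widehat B_Q)^2\,\sigma(\Gamma_Q)+\int_{B_Q^*}\frac{d(y)^2}{\ell(Q)^2}\,d\mu(y).$$

The first term is controlled by the part of the integral in (15) over $\Gamma_Q\times(2C_2\ell(Q),4C_2\ell(Q))$. These sets are disjoint, so the first terms sum to $\lesssim\mu(R)$. By (C1), a point $y$ lies in boundedly many balls $B_Q^*$ of each size, and only when $\ell(Q)\gtrsim d(y)$. So the second terms sum to $\lesssim\|\nu\|\lesssim\mu(R)$. ∎

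## 6. Proof of Theorem 1

For a non-final top $R$, let $\mathcal T(R)$ consist of the cells for which $R$ is the smallest top containing them. These trees partition the cells of depth less than $N$. On $\mathcal T(R)$ we have $\delta\lambda\le P(Q)\le2\lambda$, where $\lambda=\lambda(R)$. By (3), parents and children in $\mathcal T(R)$ have comparable sizes. In particular $\mathcal T(R)$ is finite.

Call $\lambda^2\mu(\text{root})$ the *weight* of a subtree of $\mathcal T(R)$. By Proposition 5, the trees $\mathcal T(R)$ have total weight $\lesssim\mathcal E$. We now arrange (i), (ii) and (iii) in turn, keeping this bound.

*Condition (i).* By (7) and Lemma 3, $|V_Q-M_Q|\le C_3(\lambda+G(Q))$ on $\mathcal T(R)$. Begin with $R'=R$. Start a new tree at each maximal cell $Q\subset R'$ of $\mathcal T(R)$ with $|V_Q-V_{R'}|>3C_3\lambda$, and repeat with $Q$ in place of $R'$. Each such $Q$ satisfies
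$$\lambda\lesssim|M_Q-M_{R'}|+G(Q)+G(R').$$
Square, multiply by $\mu(Q)$, and sum over all new roots in all the trees. For fixed $R'$ the cells $Q$ are disjoint, and (8) uses only cells of the new tree rooted at $R'$. By (8) and (9), the added weight is $\lesssim\|f\|_{L^2(\mu)}^2+\Sigma\lesssim\mathcal E$.

*Condition (ii).* In each resulting tree $\mathcal T$, keep only the cells $Q$ which contain some $S\in\mathcal T$ with $\ell(S)<(\delta/2)^2\ell(Q)$. They form a tree with the same root, or an empty family. Each point lies in boundedly many discarded cells of $\mathcal T$. So the sum of $b(Q)$ over those cells is at most a constant times the weight of $\mathcal T$.

If $Q$ is kept, take a maximal such $S$, so that $\ell(S)\approx\ell(Q)$. Then
$$\delta\lambda\le P(S)\le\max\Big\{\Big(\frac{\ell(S)}{\ell(Q)}\Big)^{1/2}P(Q),\ \frac{\mu(Q)}{\ell(S)^n}\Big\}.$$
The first entry is less than $\delta\lambda$. Hence $\Theta(Q)\gtrsim\lambda$, which gives (ii).

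*Condition (iii).* Go through each remaining tree from the smallest cells to the largest. Mark a cell if the marked cells strictly inside it cover less than half of its mass. The uncovered parts of the marked cells are disjoint, so the marked cells have total mass at most twice that of the root.

Start a new tree at each cell of the tree whose parent is marked. This at most triples the total weight, and it preserves (i) and (ii). The leaves of the new trees are exactly the marked cells. An unmarked cell is at least half covered by the maximal marked cells inside it, and these are leaves of its own tree. So (iii) holds.

Proposition 6 now gives $\sum b(Q)\lesssim\mathcal E$, where the sum is over the cells of depth less than $N$ and the constant is independent of $N$. Let $N\to\infty$ and use (4). ∎

## 7. Almost everywhere finiteness of $\mathcal R_*\mu$ is not enough

**Proposition 7.** *Let $n=1$. For every $N$ there is a probability measure $\mu$ in the plane with $\theta_0\lesssim1$, $\mathcal R_*\mu<\infty$ $\mu$-a.e., $\|\operatorname{pv}\mathcal R\mu\|_{L^2(\mu)}\lesssim1$ and $W(\mu)\gtrsim N$.*

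*Proof.* Let $\mu_0$ be the natural probability measure on the four-corner Cantor set $\mathsf C$, and let $T$ be the shift on $\mathsf C$. Let $Q_k(x)$ be the square of generation $k$ containing $x$. It has side and mass $4^{-k}$. By self-similarity,
$$S_k(x):=\int_{\mathsf C\setminus Q_k(x)}K(x-y)\,d\mu_0(y)=\sum_{j=0}^{k-1}S_1(T^jx).$$
The function $S_1$ is Lipschitz on $\mathsf C$ and has mean zero by antisymmetry. Hence $S_k/\sqrt k$ converges in law to a centred Gaussian [B, §21]. An ergodic stationary walk in $\mathbb R^2$ with this property is recurrent, by a theorem of Conze [C] and Schmidt [S]. That is, $\liminf_k|S_k|=0$ $\mu_0$-a.e.

Let $\mathcal F$ be the family of maximal squares $Q_k(x)$ with $k\ge N$ and $|S_k(x)|\le1$. It covers $\mu_0$-almost all of $\mathsf C$. Define $\mu$ by spreading the mass $\mu_0(Q)$ uniformly over each $Q\in\mathcal F$. Distinct squares of $\mathcal F$, of sides $\ell(Q)$ and $\ell(Q')$, are at distance at least $\ell(Q)+\ell(Q')$. It follows that $\theta_0\lesssim1$, and that the integral $\mathcal R\mu(x)$ converges absolutely for $x\in Q\in\mathcal F$. In particular $\mathcal R_*\mu<\infty$ $\mu$-a.e.

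Comparing with $S_k$ at the point which selected $Q$, we get
$$|\mathcal R\mu(x)|\lesssim1+\sum_{Q'\in\mathcal F\setminus\{Q\}}\frac{(\ell(Q)+\ell(Q'))\,\mu(Q')}{\operatorname{dist}(Q,Q')^2},\qquad x\in Q.$$
The part containing $\ell(Q)$ is bounded, by linear growth. The part containing $\ell(Q')$, integrated against $g\,d\mu$ with $g\ge0$, is
$$\lesssim\sum_{Q'}\mu(Q')\inf_{Q'}\mathcal Mg\lesssim\|g\|_{L^2(\mu)}.$$
So $\|\operatorname{pv}\mathcal R\mu\|_{L^2(\mu)}\lesssim1$.

Finally, a square of generation $k<N$ has four children of $\mu$-mass $4^{-k-1}$, and every line is at distance $\gtrsim4^{-k}$ from one of them. Hence $\beta_\mu(x,r)^2\theta(x,r)\gtrsim1$ for $x\in\operatorname{supp}\mu$ and $2\cdot4^{-k}\le r\le8\cdot4^{-k}$. Summing over $k<N$ gives $W(\mu)\gtrsim N$. ∎

## References

[AT] J. Azzam, X. Tolsa, *Characterization of n-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015), 1371–1412.

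[B] P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.

[C] J.-P. Conze, *Sur un critère de récurrence en dimension 2 pour les marches stationnaires, applications*, Ergodic Theory Dynam. Systems 19 (1999), 1233–1245.

[DM] G. David, P. Mattila, *Removable sets for Lipschitz harmonic functions in the plane*, Rev. Mat. Iberoamericana 16 (2000), 137–215.

[DS] G. David, S. Semmes, *Singular integrals and rectifiable sets in $\mathbb R^n$*, Astérisque 193 (1991).

[DT21] D. Dąbrowski, X. Tolsa, *The measures with $L^2$-bounded Riesz transform satisfying a subcritical Wolff-type energy condition*, arXiv:2106.00303.

[DT24] D. Dąbrowski, X. Tolsa, *The measures with $L^2$-bounded Riesz transform and the Painlevé problem*, arXiv:2402.08615.

[ENV] V. Eiderman, F. Nazarov, A. Volberg, *The s-Riesz transform of an s-dimensional measure in $\mathbb R^2$ is unbounded for $1<s<2$*, J. Anal. Math. 122 (2014), 1–23.

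[G] D. Girela-Sarrión, *Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\mathbb R^d$*, J. Anal. Math. 137 (2019), 339–372.

[JNRT] B. Jaye, F. Nazarov, M. C. Reguera, X. Tolsa, *The Riesz transform of codimension smaller than one and the Wolff energy*, Mem. Amer. Math. Soc. 266 (2020), no. 1293.

[NToV] F. Nazarov, X. Tolsa, A. Volberg, *On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1*, Acta Math. 213 (2014), 237–321.

[NTV] F. Nazarov, S. Treil, A. Volberg, *The Tb-theorem on non-homogeneous spaces*, Acta Math. 190 (2003), 151–239.

[RT] M. C. Reguera, X. Tolsa, *Riesz transforms of non-integer homogeneity on uniformly disconnected sets*, Trans. Amer. Math. Soc. 368 (2016), 7045–7095.

[S] K. Schmidt, *On joint recurrence*, C. R. Acad. Sci. Paris Sér. I Math. 327 (1998), 837–842.

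[To14] X. Tolsa, *Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calderón–Zygmund Theory*, Birkhäuser, 2014.

[To21] X. Tolsa, *The measures with $L^2$-bounded Riesz transform and the Painlevé problem for Lipschitz harmonic functions*, arXiv preprint, June 2021.

[To26] X. Tolsa, *Interactions between quantitative rectifiability, singular integrals, and boundary value problems for harmonic functions*, arXiv:2607.16457.
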